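\documentclass{article}

\usepackage{amsmath,amssymb}
\usepackage[margin=1.0in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}\ }
\newcommand{\proof}[1][Proof]{\noindent{\em #1:}\ }
\newcommand{\qed}{\unskip\quad$\square$\medskip}

\begin{document}

\title{Expansive realization of auxetic trajectories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Borcea and Streinu proved that a deformation of a periodic framework is auxetic exactly when the Gram matrix of its periods has positive semidefinite velocity, and that expansive deformations are auxetic. We prove a converse in every dimension $d\geq 3$. Any algebraic arc of Gram matrices with positive definite velocity is traced exactly, in finitely many consecutive pieces, by periodic mechanisms with one degree of freedom in which no distance between joints decreases. For semidefinite velocities there is an arithmetic obstruction: the kernel must be rational. This determines the lattice trajectories of expansive mechanisms for velocities of any constant rank other than two.
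\end{abstract}

\section*{Introduction}

A structure is {\em auxetic} when stretching it makes it wider. For periodic bar-and-joint frameworks, Borcea and Streinu \cite{GA} expressed this property through the lattice of periods. Their main theorem states that a deformation path is auxetic if and only if the Gram matrix $\omega(t)$ of a basis of periods satisfies $\dot\omega(t)\succeq 0$. They also showed that {\em expansive} paths, along which no distance between two joints decreases, are auxetic. Thus, for a given path:
$$ \mbox{expansive}\ \Longrightarrow\ \mbox{auxetic}\ \Longleftrightarrow\ \dot\omega\succeq 0 . $$

The purpose of this paper is to go from the right end of this chain back to the left. We start with nothing but a curve of matrices and ask whether an expansive mechanism traces it. Auxeticity is a single matrix inequality, while expansiveness restricts every pair of joints in the infinite structure. Nevertheless, for $d\geq 3$ and $\dot\omega\succ 0$, the two notions turn out to allow the same lattice trajectories, up to finite subdivision.

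Earlier work on auxetic design controls the lattice to first order. Infinite series of auxetic mechanisms are constructed in \cite{NP}, and infinitesimal deformations with $\dot\omega\succ0$ are characterized by homothetic ellipsoids in \cite{SD}. Expansive behavior is governed in the plane by periodic pseudo-triangulations \cite{LS}. For $d\geq 3$, a necessary pointedness condition and some families with two vertex orbits are known \cite{GA,EM}. For prescribed trajectories, the closest result is due to Milton \cite{Mil}, who approximates any continuous lattice trajectory in dimensions two and three by a material made of bars and pivots. For finite linkages, exact tracing of algebraic curves goes back to Kempe \cite{K,KM} and is possible without self-intersections \cite{Abel,Mir}. In view of the passage from finite to periodic in \cite{NP}, exact tracing by {\em some} periodic framework is therefore to be expected. None of these universality results keeps the distances between joints monotone. That requirement is the difficulty addressed here: the whole apparatus which computes the curve has to expand while it works.

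\medskip
Section~\ref{sec:defs} fixes the terminology. In Section~\ref{sec:main} we state the characterization, Theorem~\ref{thm:main}, prove its necessary conditions and reduce sufficiency to two propositions. One of them, proven in Section~\ref{sec:refine}, removes surplus degrees of freedom without losing expansiveness. The other is a construction. Section~\ref{sec:units} provides expansive linkages for arithmetic operations, Section~\ref{sec:skeleton} lays them out along a periodic packing of balls, and Section~\ref{sec:assembly} connects them. The final section records what remains open, in particular the planar case.

\section{Periodic frameworks and mechanisms}
\label{sec:defs}

We work in the deformation theory of \cite{PF}.

\head{Periodic framework.} Let $\Gamma=\Z^d$ act freely on a simple graph, with finitely many orbits of vertices and edges. A periodic framework places the vertices ({\em joints}) in $\R^d$ so that $\gamma\in\Gamma$ acts as translation by $\Lambda\gamma$, for an invertible matrix $\Lambda$. The edges are {\em bars} of fixed non-zero length. The {\em Gram matrix} is $\omega=\Lambda^t\Lambda$. The {\em realization space} consists of all such placements with the given bar lengths, $\Lambda$ being variable. The {\em deformation space} is its quotient by isometries, which we identify with the slice where one joint is at the origin and $\Lambda$ is upper triangular with positive diagonal. These spaces are always considered near a given placement.

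\head{Regularity.} A finite or periodic framework is {\em regular} when its realization space is an analytic manifold whose tangent space consists of all infinitesimal deformations. This property persists at nearby realizations. The implicit function theorem gives a {\em gluing rule}: if regular frameworks are assembled by identifying joints, and the equations of these identifications have independent differentials on the product of the realization spaces, then the result is regular.

\head{Mechanism.} A {\em mechanism} is a connected periodic framework, with a smooth deformation path along which the joints are distinct, the framework is regular and the deformation space has dimension one. It is {\em expansive} when every distance between two joints is non-decreasing along the path. It {\em traces} the curve $\omega(t)$ of its Gram matrices.

\head{Phase points.} A joint with position $p$ and velocity $u$ is recorded as a {\em phase point} $z=(p,u)\in\R^{2d}$, and we write $p=p(z)$. We put
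$$ Q(z)=\langle p,u\rangle,\qquad B(z,z')=\tfrac12\big(\langle p,u'\rangle+\langle p',u\rangle\big),\qquad [z,z']=Q(z-z'). $$
The form $Q$ has signature $(d,d)$. The {\em rate} $[z,z']$ is half the derivative of the squared distance, and a pair of rate zero is called {\em tight}. In an infinitesimal deformation all bars are tight. The deformation is {\em strictly expansive} when all other pairs of joints have positive rate. Two facts will be used repeatedly.

\begin{itemize}
\item[(F1)] If some phase points are pairwise tight, so are all points of their affine hull, and $[\,\cdot\,,w]$ is an affine function on this hull for every $w$. If $p$ is injective on the hull, its velocities are those of an infinitesimal isometry.
\item[(F2)] Let $p$ map a subspace $\hat E\subset\R^{2d}$ isomorphically onto $E\subset \R^d$. There is a subspace $Z(\hat E)$, mapped by $p$ isomorphically onto $E^\perp$, which is $B$-orthogonal to $\hat E$ and on which $Q$ vanishes.
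\end{itemize}

\noindent
The first holds because $Q$ vanishes on the direction space of the hull. For the second, take the vectors $(w,Tw)$ with $w\in E^\perp$, where $Tw\in E$ is determined by $\langle Tw,p\rangle=-\langle w,u\rangle$ for all $(p,u)\in\hat E$.

\section{The trajectories of expansive mechanisms}
\label{sec:main}

An {\em arc} is a real analytic map $\omega$ from $[0,1]$ to the positive definite $d\times d$ matrices. It is {\em algebraic} when its image lies on a real algebraic curve. A subspace of $\R^d$ is {\em rational} when it is spanned by integer vectors.

\head{Main definition.} {\em An arc is {\em piecewise expansive} when there is a subdivision $0=t_0<\dots<t_k=1$ such that its restriction to each $[t_{i-1},t_i]$ is traced by an expansive mechanism.}

\begin{theorem}\label{thm:main}
Let $\omega$ be an arc whose velocity $\dot\omega(t)$ has constant rank $r\geq 1$.
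\begin{itemize}
\item[(a)] If $\omega$ is piecewise expansive, then $\omega$ is algebraic, $\dot\omega\succeq0$, the kernel of $\dot\omega(t)$ is a rational subspace independent of $t$, and $r\geq2$.
\item[(b)] For $r\geq3$ these conditions are also sufficient.
\end{itemize}
In particular, for $d\geq 3$, every algebraic arc with $\dot\omega\succ0$ is piecewise expansive.
\end{theorem}

\proof[Proof of (a)] The regular points of local dimension one in a deformation space form a semi-algebraic set of dimension one, and the Gram map is polynomial. Hence $\omega$ is algebraic. Periods are vectors between joints, so $\gamma^t\dot\omega\gamma\geq0$ for all $\gamma\in\Z^d$, and $\dot\omega\succeq0$ as in \cite{GA}.

Fix a moment of time. After adding an infinitesimal rotation, we have $\dot\Lambda=A\Lambda$ with $A$ symmetric, and $\dot\omega=2\Lambda^tA\Lambda$. Let $K=\ker A$ and $L=\Lambda\Z^d$. If $(p,u)$ is the difference of the phase points of two joints, then
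$$ f(x)=\langle p+x,\,u+Ax\rangle $$
is non-negative on $L$. For $k\in K$ we have $f(x+k)=f(x)+\langle k,u\rangle$. Every $k\in K$ is at bounded distance from $L$, so $\langle k,u\rangle$ is bounded below on $K$. Therefore $u\perp K$, and $f\geq0$ on the closure of $L+K$.

The closure of the image of $K$ in $\R^d/L$ is a subtorus. Thus the closure of $L+K$ contains a subspace $W\supset K$ spanned by periods. For a bar, $f(0)=0$ is a minimum of $f$ on $W$, which gives $u+Ap\perp W$. We add these relations along a path of bars from a joint to its translate by $\lambda\in L$, and obtain $2A\lambda\perp W$. Since $\lambda$ is arbitrary, $W=K$. So $\ker\dot\omega=\Lambda^{-1}K$ is rational. This kernel varies continuously in a countable set, hence it is constant.

Suppose $r=1$. The periods in $K$ span a hyperplane and have constant scalar products, so we may keep them fixed during the motion. By $u\perp K$, their scalar products with any bar vector are constant. A bar vector then has constant length and constant projection on the hyperplane, so it is constant. By connectivity all periods are constant, a contradiction. \qed

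Rational kernels play a similar role for quadratic functions which are non-negative on a lattice, in the theory of Delaunay subdivisions; see \cite{DSV}. Part (b) rests on the following two statements, proven in the remaining sections.

\begin{prop}\label{prop:build}
Let $d\geq3$. Let $\omega(t)$ be analytic near $t=0$, with entries which are algebraic functions of $t$, and with $\omega(0)\succ0$, $\dot\omega(0)\succ0$. There is a connected regular periodic framework with distinct joints, and an analytic function $t$ on its deformation space $M$, vanishing at the initial placement, such that:
\begin{itemize}
\item[(i)] the Gram matrix equals $\omega(t)$ throughout $M$;
\item[(ii)] some strictly expansive infinitesimal deformation $v$ has $dt(v)=1$.
\end{itemize}
\end{prop}

\begin{prop}\label{prop:refine}
By inserting finitely many orbits of bars, any such framework can be turned into an expansive mechanism which traces $\omega$ on some interval $[0,\eta]$, $\eta>0$. The same holds, possibly with other bars, for some interval $[-\eta,0]$.
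\end{prop}

\proof[Proof of (b)] The trace of $\omega$ has positive derivative. When we use it as parameter, the entries of $\omega$ become algebraic functions. For $r=d$, the two propositions cover a left and a right neighborhood of every parameter value, and compactness gives the subdivision.

Let $3\leq r<d$. After a change of basis in $\Z^d$, the kernel is spanned by $e_{r+1},\dots,e_d$. Then only the upper left $r\times r$ block of $\omega$ varies, and we can write
$$ \omega=\Lambda^t\Lambda,\qquad \Lambda=\begin{pmatrix}\bar\Lambda(t)&0\\ C&D\end{pmatrix}, $$
with $C$ and $D$ constant. The arc $\bar\omega=\bar\Lambda^t\bar\Lambda$ is algebraic with positive definite velocity. Take an expansive mechanism in $\R^r$ tracing a piece of $\bar\omega$. Place representatives of its vertex orbits in $\R^r\times\{0\}$ and repeat them and their bars under $\Z^d$, acting through $\Lambda$. Join each vertex $v$ to $v+e_i$ and $v+e_i+e_j$, for distinct $i,j>r$. For each original bar $vw$, also join $v$ to $w+e_j$, for $j>r$. The resulting framework is connected.

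The first new bars fix the Gram matrix of the last $d-r$ periods, so these periods can be held fixed. The other new bars then fix the last $d-r$ coordinates of all joints, up to a common translation. The remaining equations are those of the mechanism in $\R^r$. The same reasoning applies to infinitesimal deformations, so we have a mechanism. Each squared distance in it is a squared distance in $\R^r$ plus a constant. Hence it is expansive. \qed

\begin{corollary}\label{cor:closure}
Let $d\geq3$.
\begin{itemize}
\item[(i)] An arc with $\dot\omega\succ0$ traced by any auxetic mechanism is piecewise expansive.
\item[(ii)] A $C^1$ curve of positive definite matrices on $[0,1]$ satisfies the auxetic criterion $\dot\omega\succeq0$ if and only if it is a $C^1$ limit of piecewise expansive arcs.
\end{itemize}
\end{corollary}

\proof The proof of algebraicity in (a) did not use expansiveness, which gives (i). For (ii), approximate $\omega(t)+\eta tI$ by polynomial arcs and let $\eta\to0^+$. Conversely, $\dot\omega\succeq 0$ is a closed condition. \qed

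\section{Refinement to one degree of freedom}
\label{sec:refine}

In the plane, expansive mechanisms come from extremal rays of the cone of infinitesimal expansive motions \cite{RSS,LS}. In higher dimensions the pairs which are tight on an extremal ray may be dependent, and first order information is not enough. We choose among them order by order, as in the lexicographic rule of linear programming.

\medskip
\proof[Proof of Proposition~\ref{prop:refine}] For each orbit $e$ of non-adjacent pairs of joints, let $\ell_e$ be the squared distance, as a function on $M$. Choose analytic coordinates $(t,w)$ centered at the initial placement, with $w$ in a vector space $V$. Let $L_e$ be the restriction of $d\ell_e$ to $V=\ker dt$. The closed convex set
$$ P=\{v' :\ dt(v')=1,\ \ d\ell_e(v')\geq0\ \mbox{ for all } e\} $$
contains $v$. A direction of recession of $P$ has $\dot\Lambda=0$. The relative phase point $(p,u)$ of any two joints then satisfies $\langle p+\lambda,u\rangle\geq0$ for all periods $\lambda$, so $u=0$. Thus $P$ is compact.

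Since $\dot\omega(0)\succ0$, the rate between a joint and the translates of another joint tends to infinity. So, on a bounded part of $\{dt=1\}$, all but finitely many of the inequalities are strict. Let $v_1=(1,w_1)$ be an extreme point of $P$, and let $T_1$ be the finite set of $e$ with $d\ell_e(v_1)=0$. By extremality the forms $L_e$, $e\in T_1$, span $V^*$. All of them are positive on $w_*=v-v_1\in V$.

We construct a formal series $w(t)=\sum_{k\geq1} w_kt^k$ and sets $T_1\supset T_2\supset\cdots$ whose forms span $V^*$. The coefficient of $t^k$ in $\ell_e(t,w(t))$ is $L_e(w_k)+b_{e,k}$, where $b_{e,k}$ depends only on $w_1,\dots,w_{k-1}$. For $k\geq2$, consider the polyhedron
\begin{equation}\label{eq:lex}
\{w_k\in V:\ L_e(w_k)+b_{e,k}\geq0\ \mbox{ for all } e\in T_{k-1}\}.
\end{equation}
It contains large multiples of $w_*$ and contains no line, so it has a vertex. We take this vertex as $w_k$, and let $T_k$ be the set of constraints active there.

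The sets $T_k$ stabilize. From the final set choose $S$ such that the $L_e$, $e\in S$, are a basis of $V^*$, and insert these orbits as bars. The new framework is regular. Its deformation space is an analytic curve parametrized by $t$, and the Taylor series of this curve is $w(t)$, by uniqueness of the formal solution.

Along this curve, each $\ell_e-\ell_e(0)$ with $e\in T_1$ either vanishes or has a positive leading coefficient. Every other $\ell_e$ has positive derivative at $0$. Outside a fixed finite set of orbits, the derivatives are positive on a common neighborhood of $0$, again because $\dot\omega\succ0$. So the path is expansive on some $[0,\eta]$.

For $[-\eta,0]$, reverse the inequalities (\ref{eq:lex}) when $k$ is even. The polyhedron then contains large multiples of $-w_*$, and the rest is unchanged. \qed

\section{Expansive linkages which compute}
\label{sec:units}

From now on the data of Proposition~\ref{prop:build} are fixed. Choose $\Lambda_0$ and a symmetric $A\succ0$ with
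$$ \omega(0)=\Lambda_0^t\Lambda_0,\qquad \dot\omega(0)=2\Lambda_0^tA\Lambda_0 . $$
The group $\Gamma$ acts on phase points through the translations $\hat\lambda_\gamma=(\Lambda_0\gamma,A\Lambda_0\gamma)$. These lie in the subspace ${\cal A}=\{(p,Ap):p\in\R^d\}$.

\head{Units and signals.} A {\em unit} is a finite regular framework with distinct joints and a chosen strictly expansive infinitesimal deformation. A {\em terminal} is a marked pair $(a,b)$ of non-adjacent joints. Its {\em signal} is the function on the realization space given by
$$ \sigma=\frac{(\mbox{squared distance of the pair})-(\mbox{its initial value})}{2[a,b]} . $$
Every signal has initial value $0$ and derivative $1$ along the chosen deformation. So two signals which are affine functions of one another are equal. Translating a unit in $\R^{2d}$, or multiplying its phase points by a positive number, does not affect the relations between its signals.

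\head{Bodies, spines and panels.} A {\em body} is a complete graph on distinct points which are affinely independent or affinely span $\R^d$. It is infinitesimally rigid. Two bodies which share $d-1$ affinely independent joints turn about this {\em spine}. A tree of bodies hinged in this way is regular, with an isometry and the hinge angles as local coordinates. Hinges of this kind are also used in \cite{NP}.

A {\em panel} is a finite set of pairwise tight phase points whose affine hull is mapped by $p$ isomorphically onto a hyperplane. By (F1) it moves with an infinitesimal isometry. We {\em stiffen} it into a body by adding one joint off the hyperplane, moving with the same isometry, as close as we wish to the barycenter.

\head{Books.} A {\em book} is a unit made of two stiffened panels with a common spine. It will carry a signal from one terminal to another.

\begin{lemma}\label{lem:book}
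Let $a,b,a',b'$ be phase points with affinely independent positions. Suppose that, for some $q>0$ and $\rho>1>\rho'>0$,
\begin{equation}\label{eq:book}
[a,a']=[b,b']=0,\quad [a,b]=q,\quad [a',b]=\rho q,\quad [a,b']=\rho'q,\quad [a',b']=\rho\rho'q .
\end{equation}
Then there is a book in which $(a,b)$ and $(a',b')$ are terminals with equal signals. Its spine joints can be taken arbitrarily close to any given point of the line through
$$ h=\frac{\rho a-a'}{\rho-1}\qquad\mbox{and}\qquad h'=\frac{b'-\rho'b}{1-\rho'} . $$
\end{lemma}

\proof By (F1) and (\ref{eq:book}), both $h$ and $h'$ are tight with all four points and with each other. Let $\hat E$ be the direction space of the affine hull of the four points, and let $H$ be the sum of the line $hh'$ and $Z(\hat E)$. The points of $H$ are tight with each other and with the four points, and $p$ maps $H$ isomorphically onto a flat of dimension $d-2$. Choose the spine in $H$.

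The spine forms one panel with $a,a'$ and another with $b,b'$. The barycenter of either panel has positive rate with the joints outside it and with the other barycenter. So stiffening gives a unit.

Since $\rho,\rho'>0$, the positions of $a,a'$ lie in one open half-hyperplane bounded by $p(H)$, and those of $b,b'$ in another. Both squared terminal lengths are therefore non-constant affine functions of the cosine of the same dihedral angle. \qed

\head{Gates.} We use three kinds of units, each depending on a speed $\kappa>0$.

\smallskip
A {\em junction} has two joints, at $0$ and $e_1$, with velocities $0$ and $\kappa e_1$, and no bar. Its one terminal may be listed any finite number of times. Its signal is its {\em input}.

\smallskip
An {\em adder} of weight $\mu\in(0,1)$ has a body at rest, with joints at $0,e_1,e_2,e_1+e_2$ and further joints near $\frac12(e_1+e_2)$ which make it span $\R^d$. An apex at $e_3$ is joined to $0$ by a bar and has velocity $-\kappa(\mu e_1+(1-\mu)e_2)$. Its rate with a body joint at $y\neq 0$ is $\kappa(\mu y_1+(1-\mu)y_2)>0$. The three terminals pair the apex with $e_1$, $e_2$ and $e_1+e_2$. If the apex is at $x$ in the frame of the body, then $|x-y|^2=1+|y|^2-2\langle x,y\rangle$. Hence the {\em inputs} $\sigma_1,\sigma_2$ have independent differentials, and
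$$ \sigma_3=\mu\sigma_1+(1-\mu)\sigma_2 . $$

\smallskip
A {\em doubler} has a spine at rest in $\{x_1=x_2=0,\ x_3\leq-1\}$. Three more joints $y_{-1},y_0,y_1$ are each joined to the whole spine. The joint $y_k$ is at $\cos(k\theta)e_1+\sin(k\theta)e_2$, with $\theta=\pi/3$ and $\dot\theta=\kappa$. The terminals are $y_{-1}y_0$, $y_0y_1$ and $y_{-1}y_1$. The {\em inputs} $\sigma_1,\sigma_2$ are coordinates for the two hinge angles, and they determine $\sigma_3$. When both equal $\sigma$, the first two squared lengths are $s=1+\sqrt3\kappa\sigma$ and the third is $s(4-s)$. This gives
$$ \sigma_3=\sigma+c\sigma^2,\qquad c=-\sqrt3\kappa/2\neq0 . $$

\head{Access to the terminals.} A vector $\varepsilon\in\R^{2d}$ {\em exposes} a pair $(a,b)$ in a finite set of phase points when $B(\varepsilon,\cdot)$ attains its maximum on the set exactly at $a$ and $b$.

\begin{lemma}\label{lem:leads}
Consider a gate with a finite list of terminals. If $\kappa$ is small enough, there are a phase point $o\notin{\cal A}$ and distinct points $m_j\in{\cal A}$ such that $[o,m_j]=0$, $p(m_j)\neq p(o)$, and $m_j-o$ exposes the $j$-th terminal in the gate.
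\end{lemma}

\proof For each terminal there is a vector $\nu_j\in\R^d$, with positive third coordinate, such that $\langle\nu_j,\cdot\rangle$ is maximal on the positions of the joints exactly at that terminal. For the junction take $e_3+je_2$. For the adder take $e_1-e_2+e_3$, $-e_1+e_2+e_3$ and $e_1+e_2+2e_3$. For the doubler add a large multiple of $e_3$ to the outer normals of the sides of the triangle $y_{-1}y_0y_1$. In each case the directions are distinct.

Choose $f$ near $e_3$, with $\langle f,\nu_j\rangle>0$ and $f$ not parallel to any $A^{-1}\nu_j$. Put $o=(0,-Af)$ and, for $\nu$ near $\nu_j$,
$$ \varepsilon(\nu)=(sA^{-1}\nu-f,\ s\nu),\qquad s=\frac{\langle f,\nu\rangle}{\langle A^{-1}\nu,\nu\rangle}>0 . $$
Then $Q(\varepsilon)=0$, $p(\varepsilon)\neq0$ and $o+\varepsilon\in{\cal A}$.

Let $\nu$ run through a short segment centered at $\nu_j$ and parallel to the terminal $(a,b)$. For $\kappa=0$ we have $B(\varepsilon,z)=\frac s2\langle\nu,p(z)\rangle$ at all joints $z$. So $B(\varepsilon,b-a)$ has opposite signs at the ends of the segment, and along it the other joints give smaller values than $a$ and $b$. Both properties persist for small $\kappa$. Take $m_j=o+\varepsilon(\nu)$ at a zero of $B(\varepsilon(\nu),b-a)$. \qed

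We now fix a speed for the doubler for which the lemma holds. This fixes $c$. The relations in the other gates do not depend on $\kappa$, so their speeds may be chosen later.

\head{Circuits.} A {\em circuit} consists of gates, some external variables, and {\em wires}. A wire is an equation which sets the signal of a junction equal to the signal of a terminal of another gate, or to an external variable. Each external variable, and each terminal of an adder or doubler, occurs in exactly one wire. The unknowns are the external variables and the inputs of all gates.

\begin{lemma}\label{lem:circuit}
Let $f_1,\dots,f_m$ be analytic algebraic germs with $f_j(0)=0$ and $\dot f_j(0)=1$. There is a connected circuit whose equations have independent differentials at $0$ and define a curve. This curve is parametrized by the signal $t$ of one junction, and on it the $j$-th external variable equals $f_j(t)$.
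\end{lemma}

\proof We first pass to simple roots, a standard step (compare \cite{AM}). Let $R(t,f_j)=0$ be a non-zero polynomial relation of least degree in the second variable $Y$. Let $k<\infty$ be the order of $R_Y(t,f_j(t))$ at $0$. Write $f_j=q+t^kg_j$, with $q$ the Taylor polynomial of degree $k$, so that $g_j(0)=0$. Then $R_Y(t,q)$ has order $k$, and
$$ R(t,q+t^kY)=R(t,q)+R_Y(t,q)\,t^kY+t^{2k}Y^2(\cdots). $$
Substituting $Y=g_j$ shows that $R(t,q)$ has order greater than $2k$. So $P_j=t^{-2k}R(t,q+t^kY)$ is a polynomial, with $P_j(t,g_j)=0$ and $\partial_YP_j(0,0)\neq0$.

Use the variables $s_0=t$ and $s_j=g_j+(1-\dot g_j(0))t$. The equations $P_j=0$ have independent differentials and define a curve with tangent $(1,\dots,1)$. Call a polynomial in $s_0,\dots,s_m$ {\em normalized} if it vanishes at $0$ and has derivative $1$ in that direction. Both $f_j=q+t^kg_j$ and $s_0+P_j$ are normalized polynomials.

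Every normalized polynomial is obtained from the $s_j$ by repeating the operations
$$ (s,s')\mapsto\mu s+(1-\mu)s'\quad(\mu\in\R),\qquad s\mapsto s+cs^2 . $$
Indeed, the polynomials so obtained are normalized and form an affine space $s_0+U$. The vector space $U$ contains $(s_0+u)^2$ for all $u\in U$. By polarization it contains $s_0^2$, $s_0u$ and $uu'$ for all $u,u'\in U$. So $\R s_0+U$ is closed under products and contains all $s_j$. It therefore contains every polynomial without constant term, and the normalized ones lie in $s_0+U$.

Compute all $f_j$ and $s_0+P_j$ in this way. Take one junction for each $s_j$ and one for the result of each operation. Realize an affine step by an adder wired to the three junctions involved; for $\mu\notin[0,1]$, first solve the relation for the variable which is a convex combination of the other two. Realize a quadratic step by a doubler with both inputs wired to the junction of $s$, and the third terminal wired to that of the result. Finally, wire the junction of $s_0+P_j$ to that of $s_0$, and the junction of $f_j$ to the $j$-th external variable.

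Successive elimination reduces the equations to $P_1=\dots=P_m=0$, so they are independent and define the required curve. The circuit is connected, since each component would contribute its own tangent vector $(1,\dots,1)$. \qed

\section{A periodic skeleton}
\label{sec:skeleton}

The gates will be made very small and the wires very thin. In this section we construct the limiting picture.

\head{Skeleton.} A {\em skeleton} is a $\Gamma$-periodic graph of phase points, without triangles, in which adjacent vertices are tight and have different positions, while all other pairs have positive rate. Its edges are regarded as segments in $\R^{2d}$. By (F1):
\begin{equation}\label{eq:skeleton}
\mbox{two points of a skeleton have positive rate unless they lie on a common edge.}
\end{equation}

\head{Phase points as balls.} We use the change of coordinates of Minty \cite{Minty}, adapted to $A$:
$$ p=A^{-1/2}(x+y),\qquad u=A^{1/2}(x-y),\qquad Q=|x|^2-|y|^2 . $$
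To a phase point we associate the closed ball with center $x$ and radius $|y|$. These balls are a form of the homothetic ellipsoids of \cite{SD}. The subspace ${\cal A}$ is $\{y=0\}$, so its balls are single points. The group $\Gamma$ acts on $x$-space by a lattice of translations, and we draw the balls in the quotient torus.

Phase points with disjoint balls have positive rate. A point of ${\cal A}$ is tight with another phase point exactly when it lies on its sphere. Two externally tangent balls of positive radii give a positive rate, unless their vectors $y$ have opposite directions, in which case the pair is tight.

\head{Zigzags.} Let $\Delta=\{e_i\}\cup\{e_i+e_j:i<j\}\subset\Z^d$. The numbers $\gamma^t\omega\gamma$, $\gamma\in\Delta$, are linear coordinates for symmetric matrices. For each $\gamma\in\Delta$ choose a closed geodesic of the torus in the class $\gamma$. As $d\geq3$, these can be taken pairwise disjoint. Cover each by a string of $2n$ equal tangent balls whose vectors $y$ alternate in sign. In $(x,y)$ coordinates, with $\hat\lambda_\gamma=(x_\gamma,0)$, the vertices are
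$$ z_k=\Big(x_*+\frac{k}{2n}x_\gamma,\ (-1)^ky_\gamma\Big),\qquad |y_\gamma|=\frac{|x_\gamma|}{4n},\qquad k\in\Z, $$
where $x_*$ is on the geodesic and $y_\gamma$ is not parallel to $x_\gamma$. Join consecutive vertices. For large $n$, the only balls which meet are consecutive ones in a string. The two edge vectors of a zigzag span a plane $\hat E_\gamma$ on which $p$ is injective. Put $Z_\gamma=Z(\hat E_\gamma)$, of dimension $d-2\geq1$.

\head{Hubs.} A {\em hub} will be a vertex $o$ with marked points $m\in{\cal A}$ on its sphere and a finite {\em model} $C_o\subset\R^{2d}$. For each marked point we require that $p(m)\neq p(o)$ and that $m-o$ exposes in $C_o$ a pair $(\alpha,\beta)$ of positive rate, called its terminal.

Each zigzag vertex $z_k$ with $0<k<2n$ is made into a hub as follows. A non-zero $\tau\in Z_\gamma$ has $Q(\tau)=0$, hence a non-zero $x$-part. So we can choose $m$ on the sphere of $z_k$, away from the points of tangency, such that $\varepsilon=m-z_k$ has $p(\varepsilon)\neq0$ and is not $B$-orthogonal to $Z_\gamma$. We have $2B(\varepsilon,z_{k\pm1}-z_k)=-[m,z_{k\pm1}]<0$. Take positive multiples $\alpha$ of $z_{k-1}-z_k$ and $\beta$ of $z_{k+1}-z_k$ with
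$$ B(\varepsilon,\alpha)=B(\varepsilon,\beta)=-1 . $$
Their rate is a positive multiple of $[z_{k-1},z_{k+1}]>0$. The model consists of $\alpha$, $\beta$ and $d-1$ affinely independent points of $Z_\gamma$ at which $B(\varepsilon,\cdot)<-1$.

Apply Lemma~\ref{lem:circuit} with one external variable for each of these hubs. For all hubs on the zigzag of $\gamma$, prescribe the germ
\begin{equation}\label{eq:germ}
f_\gamma(t)=\frac{\gamma^t(\omega(t)-\omega(0))\gamma}{\gamma^t\dot\omega(0)\gamma} .
\end{equation}
List the terminal of each junction once for every wire at it. Lemma~\ref{lem:leads} turns each gate into a hub, with the gate as model. We rescale $o$ and the $m_j$ by a common positive factor and translate them by an element of ${\cal A}$, so that the new balls are small and disjoint from all others in the torus.

\head{Cables.} Each wire now corresponds to two marked points. Since $d\geq3$, a sphere stays connected when finitely many points of tangency are removed, so the complement of the hub and zigzag balls in the torus is connected. Join the two marked points by a polygonal arc in this complement, meeting the two spheres along normals. By general position, these arcs can be taken simple and pairwise disjoint.

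Center a small ball at each corner. Subdivide the remaining segments finely and use the parts as diameters of further balls. Each arc is then covered by a string of {\em beads}. Consecutive beads are tangent, the end beads touch the hubs at the marked points, and the beads have no other contacts.

Give each bead a vector $y$ with length equal to its radius. We avoid finitely many directions, so that $y$ is not opposite to the vector of a ball touching the bead, and the bead has a position $p$ different from those of its two contact points in ${\cal A}$. The {\em cable} of the wire is the path
$$ \mbox{hub},\ \mbox{contact point},\ \mbox{bead},\ \mbox{contact point},\ \dots,\ \mbox{bead},\ \mbox{contact point},\ \mbox{hub}. $$
We make sure that it has more than $3\binom{d+1}{2}$ edges. By the description of rates in terms of balls, the zigzags and cables, with all their translates, form a skeleton.

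\section{From the skeleton to the framework}
\label{sec:assembly}

Let $\delta>0$ be small. We replace each hub $o$ by the cluster of joints $o+\delta C_o$. For a gate this is a copy of the gate. We now replace zigzags and cables by linkages. Stiffening joints are always taken within distance $\delta$ of the barycenters.

\head{Arms.} Consider the zigzag of $\gamma$ from $z_0$ to $z_{2n}$. Its two ends and the joints of its clusters all have the form (point of the zigzag)$\,+\,$(vector of $Z_\gamma$). By (F2), rates depend only on the first summands. The joints over one edge form a panel, and consecutive panels share a spine. By (\ref{eq:skeleton}), stiffening these panels gives a unit, the {\em arm} of $\gamma$. An isometry and the signals of its $2n-1$ terminals are local coordinates on its realization space.

The spines stay parallel, so the arm moves as a planar zigzag with two alternating edge lengths. Its angles have equal initial values and equal initial velocities, and each signal is an affine function of the cosine of one angle. Suppose that all signals equal $\sigma$. Then all angles are equal, and the end-to-end vector is $n$ times the vector across two consecutive edges. Its squared length is therefore affine in $\sigma$. From its initial value and velocity, it equals
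\begin{equation}\label{eq:arm}
\gamma^t\omega(0)\gamma+\sigma\,\gamma^t\dot\omega(0)\gamma .
\end{equation}

\head{Chains of books.} A cable has to transmit a signal, and to be flexible enough to impose no other constraint.

\begin{lemma}\label{lem:wire}
Let $z_0,\dots,z_N$ be a cable. For all small $\delta>0$ there are terminals $(a_i,b_i)$, $0\leq i\leq N$, and books joining consecutive terminals, with the following properties.
\begin{itemize}
\item[(i)] The first and last terminals are the designated ones in the clusters at $z_0$ and $z_N$.
\item[(ii)] As $\delta\to0$, the points $a_i,b_i$ tend to $z_i$, and all non-terminal joints of the $i$-th book tend to the midpoint of $z_{i-1}z_i$.
\item[(iii)] The chain of books is regular. The map which records the positions of its four end joints is a submersion onto the hypersurface of $(\R^d)^4$ where the two end signals are equal.
\end{itemize}
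\end{lemma}

\proof Put $\varepsilon_i=z_i-z_{i-1}$. Then $Q(\varepsilon_i)=0$ and $2B(\varepsilon_i,\varepsilon_{i+1})=[z_{i-1},z_{i+1}]>0$. Let $\zeta_0$ and $\zeta_N$ be the vectors $\beta-\alpha$ of the two terminals in their models. They have $Q>0$, and $B(\varepsilon_1,\zeta_0)=B(\varepsilon_N,\zeta_N)=0$ by exposure.

A vector with $p=0$ has $Q=0$. The null vectors in the span of $\varepsilon_i,\varepsilon_{i+1}$ are the multiples of one of them, so $p(\varepsilon_i)$ and $p(\varepsilon_{i+1})$ are independent. In the same way $p(\varepsilon_1),p(\zeta_0)$ are independent, and so are $p(\varepsilon_N),p(\zeta_N)$. For $0<i<N$, let $W_i$ be the $B$-orthogonal complement of $\varepsilon_i,\varepsilon_{i+1}$. It has signature $(d-1,d-1)$, and $p(W_i)=\R^d$ by the independence just noted.

\smallskip
{\em Step 1: directions of the terminals.} We choose $\zeta_i\in W_i$, $0<i<N$, so that
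\begin{equation}\label{eq:open}
Q(\zeta_i)>0,\qquad Q(\zeta_i-\zeta_{i-1})<0\qquad(1\leq i\leq N).
\end{equation}
A vector orthogonal to both $\varepsilon_i$ and $W_i$ is a multiple of $\varepsilon_i$, and similarly for $\varepsilon_{i+1}$. Since $d\geq3$, the null cone of $W_i$ is not contained in two hyperplanes. So we can successively choose null vectors $\zeta_i\in W_i$ with $B(\zeta_{i-1},\zeta_i)>0$, the last one also satisfying $B(\zeta_{N-1},\zeta_N)\neq0$. We make this last number positive by exchanging, if necessary, the names of the joints of the last terminal. Multiplying $\zeta_1,\dots,\zeta_{N-1}$ by a large constant gives the second inequalities in (\ref{eq:open}). A small perturbation within the $W_i$ gives the first.

\smallskip
{\em Step 2: general position.} Let $\mathfrak{s}_i$ be the space of infinitesimal isometries which vanish on the line through $p(z_i)$ with direction $p(\zeta_i)$. We perturb the $\zeta_i$ so that
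\begin{equation}\label{eq:span}
\mathfrak{s}_1+\dots+\mathfrak{s}_{N-1}=\{\mbox{all infinitesimal isometries of }\R^d\}.
\end{equation}
As $p(\zeta_i)$ varies in an open set, the spaces $\mathfrak{s}_i$ span all infinitesimal rotations about $p(z_i)$. Indeed, a non-zero skew form can vanish on the hyperplane $v^\perp$ only for $v$ in a fixed plane, and $d\geq3$. Furthermore, the rotations about three non-collinear points span all infinitesimal isometries, and three consecutive $p(z_i)$ are not collinear. So, given a proper subspace of infinitesimal isometries and three consecutive interior indices, a small change of one $\zeta_i$ makes $\mathfrak{s}_i$ leave that subspace. Using $\binom{d+1}2$ disjoint triples in turn, we obtain (\ref{eq:span}).

Conditions (\ref{eq:open}) and (\ref{eq:span}) are open. A last perturbation makes $p(\varepsilon_i),p(\zeta_{i-1}),p(\zeta_i)$ independent for every $i$.

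\smallskip
{\em Step 3: the book equations.} Write $b_i=a_i+\delta\xi_i$. The points $a_0,a_N$ are prescribed by (i), with $\xi_0=\zeta_0$ and $\xi_N=\zeta_N$. The unknowns are $(a_i,\xi_i)$ near $(z_i,\zeta_i)$, for $0<i<N$. For the $i$-th edge, abbreviate $E=a_i-a_{i-1}$, $\xi=\xi_{i-1}$, $\xi'=\xi_i$. By (\ref{eq:open}), the quadratic polynomial $Q(X\xi-\xi')$ has positive leading coefficient, is positive at $X=0$ and is negative at $X=1$. Hence
$$ Q(X\xi-\xi')=Q(\xi)(X-\rho)(X-\rho'),\qquad \rho>1>\rho'>0, $$
with $\rho,\rho'$ analytic in $\xi,\xi'$. For each edge we impose
\begin{equation}\label{eq:system}
Q(E)=0,\qquad 2B(E,\xi)=\delta(1-\rho)Q(\xi),\qquad 2B(E,\xi')=\delta\rho'(1-\rho)Q(\xi).
\end{equation}
With $q=\delta^2Q(\xi)$, these equations give
$$ Q(E-\delta\xi)=\rho q,\quad Q(E+\delta\xi')=\rho'q,\quad Q(\delta\xi')=\rho\rho'q,\quad Q(E+\delta\xi'-\delta\xi)=0 . $$
These are the relations (\ref{eq:book}) for $a_{i-1},b_{i-1},a_i,b_i$.

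For $\delta=0$, the points $(z_i,\zeta_i)$ solve (\ref{eq:system}). We check that the $3N$ differentials are independent there. Consider a linear relation with coefficients $\mu_i,\nu_i,\nu_i'$ for the three equations of edge $i$. Varying an interior $\xi_i$ gives $\nu_i'\varepsilon_i+\nu_{i+1}\varepsilon_{i+1}=0$. So all $\nu_i,\nu_i'$ vanish except possibly $\nu_1$ and $\nu_N'$. Varying the interior $a_i$ then shows that
$$ \mu_1\varepsilon_1+\nu_1\zeta_0=\mu_2\varepsilon_2=\mu_3\varepsilon_3=\dots=\mu_N\varepsilon_N+\nu_N'\zeta_N . $$
Since $\varepsilon_2,\varepsilon_3$ are independent, this common vector is zero, and all coefficients vanish. The implicit function theorem now gives solutions for small $\delta$, tending to $(z_i,\zeta_i)$.

For small $\delta>0$, the positions of $a_{i-1},b_{i-1},a_i,b_i$ are affinely independent by Step 2, so Lemma~\ref{lem:book} applies. The points $h,h'$ tend to
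$$ z_{i-1}-\frac{\varepsilon_i}{\rho-1}\qquad\mbox{and}\qquad z_{i-1}+\frac{\varepsilon_i}{1-\rho'} , $$
with the limiting values of $\rho,\rho'$. The edge $z_{i-1}z_i$ lies between these two points. So the spine joints can be made to tend to its midpoint, and then the barycenters of the panels do too. This proves (i) and (ii).

\smallskip
{\em Step 4: flexibility.} A book maps submersively to the positions of its first terminal, because it can be moved by isometries and its signal has non-zero differential. Attach the books one at a time. By the gluing rule the chain is regular, and any velocities of its first terminal extend to the chain. All its signals are equal.

It remains to produce, with the first terminal at rest, any velocities of the last terminal which preserve its length. Such velocities come from an infinitesimal isometry. The lines through the actual terminals tend to those of Step 2, so (\ref{eq:span}) holds for them when $\delta$ is small. Write the isometry as a sum of terms, the $i$-th vanishing at $a_i$ and $b_i$, and apply the $i$-th term to all books beyond that terminal. The sum is the required infinitesimal deformation. \qed

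\proof[Proof of Proposition~\ref{prop:build}] Take the gates, the arms and the chains of books, with all their translates. Identify the last joint of the arm of $\gamma$ with the first joint of its translate by $\gamma$. The phase points define a periodic framework, with lattice $\Lambda_0$, and an infinitesimal deformation $v$, with $\dot\Lambda=A\Lambda_0$. The quotient graph is connected because the circuit is. The arms join joints to their translates by all the $e_i$, so the framework itself is connected.

\smallskip
{\em Strict expansion.} As $\delta\to0$, every joint tends to a point of the skeleton. Since $Q$ is positive definite on ${\cal A}$, all pairs outside a fixed finite set of orbits have positive rate. For the rest, by (\ref{eq:skeleton}), we need only examine pairs whose limits lie on a common edge. If the two joints belong to one gate, arm or book, they are adjacent or have positive rate, by the definition of a unit.

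One case remains. The edge goes from a hub $o$ to a marked point $o+\varepsilon$. One joint is $g=o+\delta\chi$, with $\chi\in C_o$ outside the terminal $(\alpha,\beta)$ of this edge. The other is a joint $w$ of the book on this edge, also outside that terminal. Then $w\to o+s\varepsilon$ with $s=\frac12$ or $s=1$. For $a=o+\delta\alpha$ we have $[w,a]\geq0$, since both joints are in the book. Therefore
$$ [w,g]=[w,a]+2B(w-a,a-g)+Q(a-g)\ \geq\ 2\delta B(w-a,\alpha-\chi)+\delta^2Q(\alpha-\chi). $$
After division by $\delta$, the right side tends to $2sB(\varepsilon,\alpha-\chi)$, which is positive by exposure.

We fix $\delta$ so small that all these finitely many conditions hold. Then $v$ is strictly expansive. In particular non-adjacent joints are distinct, and adjacent ones are distinct because they lie in a unit.

\smallskip
{\em The deformation space.} Begin with a variable lattice $\Lambda$ and with the gates and arms as separate linkages. Closing the arms means that the end-to-end vector of the arm of $\gamma$ equals $\Lambda\gamma$, for each $\gamma\in\Delta$. These equations have independent differentials even when all signals are held fixed. Indeed, rotating an arm gives every variation orthogonal to $\Lambda\gamma$, and varying $\Lambda$ gives arbitrary variations of the numbers $|\Lambda\gamma|^2$. So the framework without its chains of books is regular. Its realization space maps submersively to the space of unknowns of the circuit, the external variables being the signals of the arms.

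Now attach the chains one at a time. By Lemma~\ref{lem:wire}(iii), the gluing rule applies as soon as the difference of the two signals to be joined has non-zero differential. The new realization space then maps submersively onto the zero set of this difference. By Lemma~\ref{lem:circuit} the wire equations are independent, so the condition holds at every step. Hence the complete framework is regular, and its signals lie on the solution curve of the circuit.

Let $t$ be the junction signal which parametrizes this curve. Like every signal, it has $dt(v)=1$. All signals of the arm of $\gamma$ equal $f_\gamma(t)$. By (\ref{eq:germ}) and (\ref{eq:arm}), we have $|\Lambda\gamma|^2=\gamma^t\omega(t)\gamma$ for every $\gamma\in\Delta$. Thus $\Lambda^t\Lambda=\omega(t)$. \qed

This completes the proof of Theorem~\ref{thm:main}.

\section{Conclusions}

In dimension three and higher, the positive semidefinite cone describes the lattice trajectories of expansive mechanisms as well as auxetic ones. For velocities in its interior, algebraicity is the only further restriction, and every mechanism is subject to it. On the boundary, expansiveness also requires a rational kernel, and the velocity cannot have rank one over an interval. For constant rank at least three there are no other obstructions.

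\medskip\noindent
Two questions are not settled here. We do not know whether a single expansive mechanism always suffices for a whole arc. We also do not decide the case of rank two, which includes the planar problem. Our cables need a third dimension, both to pass one another and to bend without altering their signals. Whether periodic pseudo-triangulations can trace every algebraic arc with positive definite velocity, piece by piece, remains open.

\end{document}
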